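\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25.4mm, bottom=25.4mm, left=31.7mm, right=32.2mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the $o(q^2)$ bound\\ for separating hash families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary matrix is $\{w_1,\ldots,w_t\}$-separating if, whenever $t$ disjoint sets of columns of sizes $w_1,\ldots,w_t$ are chosen, there is a row in which no two of the sets share a symbol. Ge, Shangguan and Wang proved that such a matrix with $w_1+\cdots+w_t$ rows has $o(q^2)$ columns, unless its type is $\{1,w\}$. Their proof rests on the graph removal lemma, the $(6,3)$-theorem and a Johnson-type recursive inequality. We give a short proof of the full theorem which uses none of these tools, nor any other outside result. It consists of one deletion step followed by a greedy covering of the $q\times q$ grid with rectangles.
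\end{abstract}

\section{Introduction}

Separating hash families, defined in general by Stinson, Wei and Chen \cite{SWC}, include perfect hash families, frameproof codes and secure-frameproof codes as special cases.

Write $[q]=\{1,\ldots,q\}$, let $t\ge2$, and let $w_1,\ldots,w_t$ be positive integers with sum $u$. A function $f:X\to[q]$ {\it separates} the sets $C_1,\ldots,C_t\subseteq X$ if no two of the images $f(C_j)$ meet. An $SHF(N;n,q,\{w_1,\ldots,w_t\})$ consists of $N$ functions from an $n$-element set $X$ to $[q]$, such that any pairwise disjoint $C_1,\ldots,C_t\subseteq X$ with $|C_j|=w_j$ are separated by one of the functions. The multiset $\{w_1,\ldots,w_t\}$ is its {\it type}, and $C(N,q,\{w_1,\ldots,w_t\})$ stands for the largest possible $n$.

Blackburn, Etzion, Stinson and Zaverucha \cite{BESZ} showed that $n=O(q^{\lceil N/(u-1)\rceil})$ for a fixed type, which gives $O(q^2)$ when $N=u$. It turns out that this order is rarely attained. Alon, Fischer and Szegedy \cite{AFS} obtained $n=o(q^2)$ for families of four functions having both of the types $\{1,1,1\}$ and $\{2,2\}$. Shangguan and Ge \cite{SG} deduced $C(3,q,\{1,1,1\})=o(q^2)$ from the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}. Ge, Shangguan and Wang \cite[Theorem 4.1]{GSW} then proved that
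\begin{equation}\label{goal}
  C(u,q,\{w_1,\ldots,w_t\})=o(q^2)
\end{equation}
for every fixed type other than $\{1,w\}$. Later work has concerned the lower bound. Wei, Zhang and Ge \cite{WZG} complemented (\ref{goal}) with families of size $q^{2-o(1)}$, and Wei and Ge \cite{WG} determined the exponent for every $N$.

The proof of (\ref{goal}) in \cite{GSW}, which is the only one we know of, first applies the Johnson-type inequality of \cite{SG} repeatedly to reach the types $\{1,1,1\}$ and $\{2,2\}$. For the former it quotes \cite{SG}, and thus the $(6,3)$-theorem. For the latter it extracts a linear subfamily and applies the graph removal lemma to $K_4$. So most of the work lies in the removal lemma, whose known proofs use Szemer\'edi's regularity lemma with a counting lemma, Fox's entropy argument \cite{Fox}, or limit objects \cite{ES}; see the survey \cite{CF}.

The aim of this paper is to prove (\ref{goal}) from the definitions, by direct counting. There are two steps.
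\begin{itemize}
\item Firstly, we bound the size of a linear matrix which has no rainbow triangle, or no rainbow $4$-cycle (Theorem \ref{cycle}). Each column gives a point of $[q]^2$ and a rectangle, and each rectangle contains few of the points. If there were many columns, we could keep adding rectangles until their union was larger than $[q]^2$. This one argument replaces both the $(6,3)$-theorem and the removal lemma.
\item Secondly, we show that deleting the rare symbols from a separating hash family leaves such a matrix (Lemma \ref{delete}). This one step replaces both the recursion and the extraction of a linear subfamily.
\end{itemize}

Several ingredients come from earlier work. Rainbow cycles were introduced in \cite{SG} and used for this problem in \cite{GSW}. Lemma \ref{delete} merges the deletion of special columns in \cite[Lemmas 4.4 and 4.6]{GSW} with the idea behind the Johnson-type inequality, namely that one more row can be spoiled by one more column. In the first step, the nearly empty rectangle spanned by a symbol, and the discarding of columns whose rectangle meets their own part too thinly, are familiar from the regularity proof of the $(6,3)$-theorem. Refining partitions until a bounded quantity can grow no further is Szemer\'edi's scheme. The closest relative of our argument is Fox's proof \cite{Fox}, which also refines along nearly empty pairs; the use of density points in \cite{ES} is similar in spirit. The simplification is to measure progress by the area covered, so that regular pairs, energy, entropy and convexity all disappear. We are not aware of an earlier appearance of the argument in this form.

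Section 2 fixes the terminology. The two steps are carried out in Sections 3 and 4, and Section 5 comments on the rate of decay.

\section{Preliminaries}

\subsection{Representation matrices}

We identify a hash family with its $N\times n$ {\it representation matrix}, whose rows are the functions and whose columns are the elements of $X$. The entry of column $x$ in row $i$ is written $x(i)$, and columns $x,y$ {\it agree} in row $i$ if $x(i)=y(i)$. Thus a row fails to separate $C_1,\ldots,C_t$ exactly when two columns from different sets agree in it.

A matrix is {\it linear} if any two distinct columns agree in at most one row. In a linear matrix over $[q]$ with at least two rows, a symbol occurs at most $q$ times in a given row, because the columns containing it there have distinct entries in any other row.

\subsection{Rainbow cycles}

The following is the matrix form of the notion used in \cite{GSW,SG}, with length two allowed.

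\begin{definition}
For $\ell\ge2$, a rainbow $\ell$-cycle consists of distinct columns $x_1,\ldots,x_\ell$ and distinct rows $i_1,\ldots,i_\ell$ such that $x_j$ and $x_{j+1}$ agree in row $i_j$ for $1\le j\le\ell$, where $x_{\ell+1}=x_1$.
\end{definition}

\noindent In particular, a matrix is linear if and only if it has no rainbow $2$-cycle.

\section{The size of a linear matrix without short rainbow cycles}

Define a sequence of integers by $s(0)=0$ and $s(j+1)=s(j)+4^{s(j)}$.

\begin{theorem}\label{cycle}
Let $k\in\{3,4\}$, and let $M$ be a linear $k\times n$ matrix over $[q]$ with no rainbow $k$-cycle. Then for every positive integer $d$,
$$n\le \frac{3q^2}{d}+4s(d^3)\,q.$$
\end{theorem}

Fix such a matrix $M$. To a column $x$ we attach the {\it point} $p(x)=(x(1),x(2))$ and the {\it rectangle} $R_x=A_x\times B_x\subseteq[q]^2$, where
$$A_x=\{a(1): a(k)=x(k)\},\qquad B_x=\{b(2): b(3)=x(3)\},$$
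and $a,b$ range over the columns of $M$. By linearity, distinct columns have distinct points. For a set $S$ of columns, put $U(S)=\bigcup_{x\in S}R_x$.

\begin{lemma}\label{sparse}
For every column $x$, at most $4q$ columns $y$ satisfy $p(y)\in R_x$.
\end{lemma}

\begin{proof}
At most $kq\le4q$ columns agree with $x$ in some row. So it is enough to rule out a column $y$ which agrees with $x$ in no row and has $p(y)\in R_x$. Given such a $y$, there are columns $a,b$ with
$$a(1)=y(1),\qquad y(2)=b(2),\qquad b(3)=x(3),\qquad x(k)=a(k).$$
Each of $a,b$ agrees with $x$ in some row and with $y$ in some row, so it is neither $x$ nor $y$. Also $a\ne b$, since otherwise $p(a)=p(y)$. If $k=4$, then $a,y,b,x$ is a rainbow $4$-cycle. If $k=3$, then $b(3)=a(3)$ and $a,y,b$ is a rainbow $3$-cycle. Both are excluded.
\end{proof}

\begin{lemma}\label{grow}
For every $\delta>0$ and every set $S$ of columns, there is a set $S'$ of at most $|S|+4^{|S|}$ columns such that
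$$|U(S')|\ge|U(S)|+\delta^2\left(n-4q|S|-2\delta q^2\right).$$
\end{lemma}

\begin{proof}
Classify the elements of $[q]$ according to which of the sets $A_x$, $x\in S$, contain them. This gives a partition $\mathcal P$ of $[q]$ into at most $2^{|S|}$ parts. In the same way the sets $B_x$, $x\in S$, give a partition $\mathcal Q$. The products $P\times Q$ with $P\in\mathcal P$ and $Q\in\mathcal Q$ are called {\it cells}. There are at most $4^{|S|}$ cells, and $U(S)$ is a union of cells.

For a column $y$, let $P_y\times Q_y$ be the cell containing $p(y)$. Call $y$ {\it good} if
$$\text{(a) } p(y)\notin U(S),\qquad \text{(b) } |A_y\cap P_y|\ge\delta|P_y|,\qquad \text{(c) } |B_y\cap Q_y|\ge\delta|Q_y|.$$
By Lemma \ref{sparse}, (a) fails for at most $4q|S|$ columns. For (b), group the columns by the pair $(y(k),P_y)$. The members of the group $(c,P)$ have a common set $A_y=A$, and by linearity their entries $y(1)$ are distinct elements of $A\cap P$. So if (b) fails for one of them, the group has fewer than $\delta|P|$ members. Hence (b) fails for at most $\sum_{c\in[q]}\sum_{P\in\mathcal P}\delta|P|=\delta q^2$ columns. Grouping by $(y(3),Q_y)$ gives the same bound for (c). Thus at least $n-4q|S|-2\delta q^2$ columns are good.

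Consider the cells that contain the point of a good column. Their total size is at least the number of good columns, since these points are distinct, and by (a) they are disjoint from $U(S)$. For each such cell choose one good column $y$ whose point lies in it, and add the chosen columns to $S$ to form $S'$. By (b) and (c), the rectangle $R_y$ covers at least a $\delta^2$ fraction of the cell for which $y$ was chosen. Summing over these cells gives the inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{cycle}}]
Start from $S=\emptyset$ and apply Lemma \ref{grow} $d^3$ times with $\delta=1/d$. After $j$ applications we have $|S|\le s(j)$, so $|S|\le s(d^3)$ throughout. Since $U(S)\subseteq[q]^2$, adding up the increments yields
$$q^2\ge d^3\cdot\frac1{d^2}\left(n-4s(d^3)\,q-\frac{2q^2}{d}\right),$$
which rearranges to the stated bound.
\end{proof}

\section{The upper bound for $SHF(u;n,q,\{w_1,\ldots,w_t\})$}

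We now prove the theorem of Ge, Shangguan and Wang, in an explicit form.

\begin{theorem}\label{main}
Let $w_1,\ldots,w_t$ be positive integers with sum $u$, and suppose that $t\ge3$, or that $t=2$ and $w_1,w_2\ge2$. Then for all positive integers $q$ and $d$,
$$C(u,q,\{w_1,\ldots,w_t\})\le\frac{3q^2}{d}+\left(4s(d^3)+u^2\right)q.$$
Consequently, $C(u,q,\{w_1,\ldots,w_t\})=o(q^2)$ for fixed $w_1,\ldots,w_t$ as $q\to\infty$.
\end{theorem}

\begin{remark}
The remaining type $\{1,w\}$ has to be excluded, because Reed--Solomon codes give families of that type with $w+1$ rows and $\Omega(q^2)$ columns; see \cite[Remark 4.2]{GSW}.
\end{remark}

For a type as in Theorem \ref{main}, set $k=3$ if $t\ge3$ and $k=4$ if $t=2$. In both cases $k\le u$.

\begin{lemma}\label{delete}
From any $SHF(u;n,q,\{w_1,\ldots,w_t\})$ one can delete at most $u^2q$ columns so that the remaining matrix is linear and has no rainbow $k$-cycle.
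\end{lemma}

\begin{proof}
As long as some symbol occurs in some row at least once but fewer than $u$ times, delete the columns in which these occurrences lie. Each of the $uq$ pairs of a row and a symbol causes at most one such deletion, so at most $u^2q$ columns are lost. In the remaining matrix, every symbol present in a row occurs there at least $u$ times.

Suppose that this matrix has a rainbow $\ell$-cycle with columns $x_1,\ldots,x_\ell$, where $\ell\in\{2,k\}$. We construct disjoint sets $C_1,\ldots,C_t$ of sizes $w_1,\ldots,w_t$ which no row separates. If $\ell\le3$, put $x_j$ into $C_j$ for $1\le j\le\ell$. If $\ell=4$, put $x_1,x_3$ into $C_1$ and $x_2,x_4$ into $C_2$. The choice of $k$ ensures that there is room for this. Consecutive columns of the cycle now lie in different sets, so none of its $\ell$ rows separates the sets.

There are $u-\ell$ other rows and $u-\ell$ vacant places in the sets. Match the rows with the places, and fill the places one at a time. If row $i$ is matched with a place in $C_j$, take $x\in\{x_1,x_2\}$ lying outside $C_j$. At least $u$ columns agree with $x$ in row $i$, and fewer than $u$ columns have been used so far. Put an unused one into $C_j$. Then row $i$ does not separate the sets either. Once all places are filled, we have contradicted the separating property.
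\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Delete columns as in Lemma \ref{delete} and keep only the first $k$ rows. The resulting matrix is still linear and has no rainbow $k$-cycle, so Theorem \ref{cycle} gives $n-u^2q\le 3q^2/d+4s(d^3)q$. This is the first assertion. It implies
$$\limsup_{q\to\infty}\frac{C(u,q,\{w_1,\ldots,w_t\})}{q^2}\le\frac3d$$
for every $d$, which is the second.
\end{proof}

\section{Concluding remarks}

The case $k=3$ of Theorem \ref{cycle} is the $(6,3)$-theorem for linear $3$-partite hypergraphs. Section 3 therefore also contains a short proof of that result.

The argument comes with a rate. Let $T(0)=1$ and $T(j+1)=2^{T(j)}$. Induction gives $4s(j)+4\le T(j+2)$. For large $q$, take the largest $d$ with $T(d^3+3)\le q$. Then $4s(d^3)\le\log_2q$, and Theorem \ref{main} yields
$$C(u,q,\{w_1,\ldots,w_t\})=O\left(\frac{q^2}{(\log^*q)^{1/3}}\right),$$
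where $\log^*$ is the iterated logarithm. No rate is stated in \cite{GSW}, but Fox's quantitative removal lemma \cite{Fox} can be inserted into the proof given there, and it gives the better bound $q^2e^{-\Omega(\log^*q)}$. It would be interesting to know whether an argument as short as that of Section 3 can reach this bound.

\end{document}
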